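# Exact spin-wave spectrum of dipolar bosons in the ν = 1/2 fractional quantum Hall state

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the neutral excitations of two-component dipolar bosons in the lowest Landau level, keeping the full $1/r^3$ interaction. At filling $\nu=1/2$ the spin-conserving sector has no excitation of finite energy. With one reversed spin there is exactly one finite-energy branch, the composite-fermion spin wave, and it consists of exact eigenstates. We prove that its dispersion is $Dk^2+O(k^4)$, with an error bound independent of the number of atoms. For large systems the stiffness $D$ lies between $0.140$ and $0.220$ in units of $C_d/l_B$. The proof assumes neither a small coupling nor screening. We also obtain the spectral weight of the spin wave at $\nu=1/2,1/4,1/6$, and show that it decreases monotonically with momentum between two explicit Gaussians.

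## I. Introduction

A rapidly rotating Bose gas is confined to the lowest Landau level (LLL), where it can form Laughlin liquids [2,3]. Collective modes are a natural probe of these liquids, and dipolar gases allow them to be studied with a long-range interaction.

Indra and Mishra [1] estimated the spin-conserving and spin-reversed modes of dipolar bosons at $\nu=1/2,1/4,1/6$ by Monte Carlo sampling of composite-fermion (CF) trial states. For electrons, spin waves have been treated in the single-mode approximation [4], which gives the form of the stiffness in Eq. (5), and by CF and numerical methods [5,6]. The divergence of the contact pseudopotential in a thin dipolar layer is noted in Ref. [7]. The use of a hard core to select CF states is familiar from Ref. [8]. These works do not give error bounds for the dispersion that are uniform in system size.

Size-independent gaps have recently been proved for short-range parent Hamiltonians [9–11]. In those models the Laughlin state and its quasiholes have zero energy. For dipoles, an excitation energy is the difference of two energies of order $N$, and at the longest wavelengths that difference is of order $1/N$. To our knowledge, no dispersion law of a fractional Hall liquid has been established with size-independent error for such an interaction.

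We establish one here, for the Hamiltonian of Ref. [1] at $\nu=1/2$. The main step is to rewrite the remainder in the dispersion as a covariance in the Laughlin state, and to bound that covariance.

Section II defines the model and Sec. III finds its finite-energy states. Section IV treats the dispersion, Sec. V the spectral weight, and Sec. VI concludes. Two lemmas are proved in the appendices.

## II. Model

We place $N=n+1$ bosons with two pseudospin states on Haldane's sphere and set $l_B=1$. At $\nu=1/q$ the flux is $2Q=qn$ and the radius is $R=\sqrt Q$. Let $r$ be the chord distance and $d=r/2R$. The spin-independent interaction of radial dipoles in Ref. [1] simplifies to

$$H=\sum_{i<j}V(r_{ij}),\qquad V(r)=\frac{1+d^2}{r^3},\tag{1}$$

in units of $C_d/l_B^3$. The wave number of a state with angular momentum $L$ is defined by $k^2=L(L+1)/R^2$.

In a stereographic coordinate $z$, an LLL state is a polynomial of degree at most $2Q$ in each $z_i$. Its modulus $|\Psi|$ includes the weight $\prod_i(1+|z_i|^2)^{-Q}$.

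The integral of $r^{-3}$ diverges at the origin and that of $r^{-1}$ does not. Hence **an LLL state has finite energy exactly when it vanishes at every coincidence of two atoms.** The Hamiltonian is the operator defined by the form (1) on this subspace. Equivalently, let bounded potentials increase to $V$ at fixed $N$. By monotone convergence, each level tends either to an eigenvalue of this operator or to $+\infty$.

## III. Many-body wave functions and correlation bounds

**A. Polarized ground state.** Let $J=\prod_{i<j}(z_i-z_j)$, and let $\Psi_0\propto J^q$ be the normalized Laughlin state, with energy $E_0$. Averages in $\Psi_0$ are written $\langle\cdot\rangle$.

At $\nu=1/2$, every finite-energy state is $J\Phi$, where $\Phi$ describes $N$ spinful fermions in a shell of $N$ orbitals. With all spins up the shell is full. Thus $\Psi_0$ is the only polarized state of finite energy.

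**B. Spin-conserving excitations.** Every polarized state orthogonal to $\Psi_0$ therefore has infinite energy at $\nu=1/2$. This includes all spin-conserving CF excitons. The finite values reported for them at this filling in Ref. [1] must reflect an implicit short-distance cutoff, such as finite sampling.

**C. Spin-reversed excitations.** Label the reversed atom $0$. The CF spin wave is

$$\Psi_{LM}\propto J^{q-1}\,T_{LM}J,\qquad L=0,\dots,n,$$

where the spherical tensor $T_{LM}$ acts on atom $0$ in the shell of spin $n/2$.

At $\nu=1/2$ the fermion state $\Phi$ contains one particle and one hole, each of orbital spin $n/2$. Each $L=0,\dots,n$ occurs once, so rotational invariance gives the following.

**Proposition 1.** *At $\nu=1/2$, the $\Psi_{LM}$ are exact eigenstates and span all finite-energy states with one reversed spin.*

In particular, the higher spin-reversed mode of Ref. [1] also has infinite energy at this filling.

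To evaluate the energies, put atom $0$ at $z=0$. As a function of $z_0$, $J$ is proportional to

$$f(z_0)=\prod_{j=1}^n(z_0-z_j)=f(0)\sum_s(-z_0)^se_s ,$$

where $e_s$ is the $s$-th elementary symmetric polynomial in the $1/z_j$. The shell orbitals are $|s\rangle=\binom ns^{1/2}z^s$. Normalize $\langle0|T_{L0}|0\rangle=1$. The Clebsch–Gordan coefficients then give

$$\sum_M|\langle0|T_{LM}|s\rangle|^2=\frac{(L+s)!\,(n-s)!}{(L-s)!\,s!\,n!}.$$

It follows that $\sum_M|\Psi_{LM}|^2=|\Psi_0|^2F_L$, with

$$F_L=\sum_{s=0}^Lc_{Ls}|e_s|^2,\qquad c_{Ls}=\prod_{t=0}^{s-1}\frac{L(L+1)-t(t+1)}{(n-t)^2}.\tag{2}$$

The excitation energy is

$$\Delta_L=\frac{\langle F_L(H-E_0)\rangle}{\langle F_L\rangle}.\tag{3}$$

**D. Correlation bounds.** Here $\nu=1/2$, and all constants are independent of $N$.

**Lemma 1.** *The $s$-point density of $\Psi_0$ is at most $C_s\prod_{a<b}\min(r_{ab},1)^4$.*

*Proof.* Let $b_x$ annihilate the normalized coherent orbital at $x$. It preserves the polarized finite-energy states, and $b_x^2=0$ on them. Hence it is a contraction there, and the density is at most $[(2Q+1)/4\pi R^2]^s$.

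In local coordinates, $b_{x_1}\cdots b_{x_s}\Psi_0$ is a weight times a vector-valued holomorphic function divisible by $\prod(z_a-z_b)^2$. For each cluster of points linked by distances below $1$, apply the maximum principle to the quotient, using circles of distinct radii of order one. This gives the stated factors. ∎

Let $\Pi^{ij}$ project a pair onto the LLL states of zero relative angular momentum, and let $H_0=\sum_{i<j}\Pi^{ij}$.

**Lemma 2.** *There is $\gamma>0$ such that $H_0\ge\gamma(1-|\Psi_0\rangle\langle\Psi_0|)$ on the polarized LLL states, for all $N$.*

Seidel and Tang [11] obtained the planar analogue and cite a candidate proof by Shen for the sphere. We claim no novelty for Lemma 2. Appendix A proves it by their method, so that our result is unconditional.

**Lemma 3.** *Let $\lambda_j=1+\sum_{i\ne j}r_{ij}^{-2}e^{-r_{ij}^2/16}$. Every smooth, real, symmetric function $G$ of the positions satisfies*

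$$|\langle G(H-E_0)\rangle|^2\le CN\sum_j\langle\lambda_j|\nabla_jG|^2\rangle .\tag{4}$$

The proof is in Appendix B. The variance of the function $H$ is infinite, so Eq. (4) does not follow from a variance bound and the Schwarz inequality.

## IV. Collective excitation spectra

Let $\rho(r)$ be the density of the other atoms, given one at the pole.

**Theorem 1.** *Let $\nu=1/2$ and define*

$$D_N=\frac14\int\rho\,\nabla^2V,\qquad \nabla^2V=\frac{9-2d^2+d^4}{r^5}>0.\tag{5}$$

*For every $K$ there is a constant $C_K$ such that, for all $N$ and all $L$ with $k\le K$,*

$$|\Delta_L-D_Nk^2|\le C_Kk^4 .\tag{6}$$

*Moreover,*

$$0.140<\liminf_{N\to\infty}D_N\le\limsup_{N\to\infty}D_N<0.220 .\tag{7}$$

Each $D_N$ is positive, so $\Delta_L\ge D_Nk^2/2>0$ on a range $0<k\le k_0$ that does not shrink as $N$ grows.

**A. The quadratic term.** This step holds for every $q$. Let $\phi_a$ be the polynomial $\Psi_0$ at $z_0=a$, regarded as a state of the other atoms. Then $\phi_a=\phi_0(1-qae_1+\cdots)$. Also, $|\phi_a|^2$ equals $(1+|a|^2)^{qn}$ times a rotated copy of $|\phi_0|^2$. Applying $\partial_a\partial_{\bar a}$ at $a=0$ gives

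$$q^2|e_1|^2|\phi_0|^2=(qn+\mathcal L)|\phi_0|^2,$$

where $\mathcal L$ is the Laplacian of rigid rotations of atoms $1,\dots,n$.

The mutual energy of these atoms is rotation invariant, and $\mathcal L$ acts on their density as $R^2\nabla^2$. Therefore

$$\langle|e_1|^2\rangle=\frac nq,\qquad q^2\langle|e_1|^2(H-E_0)\rangle=R^2\int V\nabla^2\rho=R^2\int\rho\nabla^2V .$$

There is no boundary term, because $\rho=O(r^4)$ and $\nabla\rho=O(r^3)$.

Write $F_L=1+c_{L1}|e_1|^2+F'_L$, with $c_{L1}=q^2k^2/4R^2$. Equation (3) becomes

$$\Delta_L=\frac{D_Nk^2+\langle F_L'(H-E_0)\rangle}{1+k^2/2+\langle F_L'\rangle}.\tag{8}$$

**B. Bounds on the stiffness.** Let $q=2$, and let $n_j$ count the atoms in the orbital $z^j$. Any $s$ atoms carry a factor $\prod(z_a-z_b)^2$, which gives a rule:

(∗) *The orbital indices of any $s$ atoms sum to at least $s(s-1)$.*

The two-body density matrix has an eigenvalue $\alpha_m\ge0$ at each relative angular momentum $m=2,4,\dots$. Pass to any subsequence along which these numbers and the occupation statistics converge. In the limit $\langle n_j\rangle=1/2$. Put $\alpha_2=4p$ and $\alpha_4=16p'$. Expanding the pair states $(z_1-z_2)^m(z_1+z_2)^{m'}$ gives

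$$\langle n_0n_j\rangle=2^{-j}\sum_m\binom jm\alpha_m\quad(j\ge1),\qquad \langle n_1n_2\rangle=\frac p2,$$

$$\langle n_1(n_1-1)\rangle=2p,\qquad \langle n_2(n_2-1)\rangle=p+6p'.$$

Given an atom at the pole, the occupations are $\bar n_j=2\langle n_0n_j\rangle$, so $\bar n_2=2p$ and $\bar n_3=3p$. Lemma 1 permits dominated convergence in Eq. (5). With $\omega_j=\Gamma(j-\tfrac32)/(\sqrt\pi\,j!)$, the limit is

$$D=\frac{9\sqrt\pi}{16\sqrt2}\sum_{j\ge2}\bar n_j\omega_j=\frac{9\sqrt\pi}{32}\sum_m\alpha_m\omega_m .\tag{9}$$

Here $\omega_2,\dots,\omega_5=\frac12,\frac1{12},\frac1{32},\frac1{64}$.

*Upper bound.* By (∗), $n_1\le2$, so $\Pr(n_1=2)=p$ and $\Pr(n_1=1)=\frac12-2p$. Also $\langle n_1n_2\rangle=\Pr(n_1=n_2=1)$. Thus $p/2\le\frac12-2p$, that is, $p\le1/5$.

Replacing $\omega_2,\omega_3$ by $\frac1{16},\frac3{64}$ leaves the sequence convex and decreasing. Given an atom at the pole, (∗) says that the $s$ lowest remaining indices sum to at least $2+4+\dots+2s$. By weak majorization [13], the modified sum is at most its value for the indices $2,4,6,\dots$. The binomial series gives $\sum_{s\ge1}\omega_{2s}=\frac43(\sqrt2-1)$. Hence

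$$\sum_j\bar n_j\omega_j\le\frac7{16}(2p)+\frac7{192}(3p)+\frac1{16}+\frac43(\sqrt2-1)-\frac12<0.3117,$$

and $D<0.220$.

*Lower bound.* Let $A$ be the event $n_0=n_1=0$. By (∗), the events $n_0=1$ and $n_1\ge1$ are disjoint. Consequently

$$\Pr(A)=p,\qquad \langle n_2\mathbf 1_A\rangle=\tfrac12-\tfrac32p .$$

Rule (∗) also shows that $n_2\le3$ and that $n_2\ge2$ implies $A$.

Set $\tau=\Pr(n_2=3)$. The only allowed three-atom state of total index $6$ is $\prod(z_a-z_b)^2$. Its coefficients of $z_1^2z_2^2z_3^2$ and $z_1z_2^2z_3^3$ are $-6$ and $2$, which gives $\tau=\langle n_1n_2n_3\rangle$. Since the indices $(1,2,3,3)$ are forbidden, $\tau\le\langle n_1n_2\rangle=p/2$.

Now average the inequalities $n_2\le2+\mathbf 1_{n_2=3}$ and $n_2\le1+\binom{n_2}2-\mathbf 1_{n_2=3}$ over $A$. They give

$$\tau\ge\tfrac12-\tfrac72p,\qquad 3p+3p'\ge\tfrac12+\tau .$$

Therefore $p\ge1/8$ and $4p+p'\ge\frac13+\frac{11}6p\ge\frac9{16}$. Keeping $m=2,4$ in Eq. (9),

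$$D\ge\frac{9\sqrt\pi}{64}(4p+p')\ge\frac{81\sqrt\pi}{1024}>0.140 .$$

This proves Eq. (7).

**C. The remainder.** We show that both terms containing $F'_L$ in Eq. (8) are $O(k^4)$. Constants may now depend on $K$. We may assume $L\ge2$ and take $N$ large, since finitely many cases can be absorbed in $C_K$. In particular, $L\le n/2$.

*Step 1: reduction to a covariance.* For a configuration $X$ of $n$ atoms, let $|f|(y)=\prod_jd(y,x_j)$. Let $\chi(\eta,y)$ be a smooth radial cutoff, equal to $1$ for $r\le r_0-1$ and $0$ for $r\ge r_0=4K+4$. Define

$$Z(\eta;X)=\int\chi(\eta,y)|f|(y)^4dy,\qquad g(\eta;X)=\frac{|f|(\eta)^4F'_L(\eta;X)}{k^4Z(\eta;X)},$$

where $F'_L(\eta;X)$ is evaluated with atom $0$ at $\eta$.

Use the coordinate $\zeta=2Rz$ centered at $\eta$, and write $f=\sum_sf_s\zeta^s$. On the support of $\chi$, $|f|(y)$ equals $|f(\zeta)|$ times a constant and a weight bounded above and below. Up to the constant, which cancels in $g$, the numerator of $g$ is

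$$|f_0|^2\sum_{s\ge2}(4n)^sc_{Ls}|f_s|^2,\qquad (4n)^sc_{Ls}\le(4k)^{2s}.$$

By Parseval's identity, this is at most $(k/K)^4|f_0|^2\sup_{|\zeta|\le4K}|f|^2$. The mean-value inequality gives $\sup_{|\zeta|\le4K+2}|f|^4\le CZ$. Applying Schwarz's lemma to $f_0$, we obtain for every $j$

$$0\le g(\eta;X)\le C\min\{r(\eta,x_j),1\}^2 .\tag{10}$$

In the averages containing $F'_L$, call the position of atom $0$ $\eta$, and insert $1=Z^{-1}\int\chi(\eta,x_0)|f|(x_0)^4dx_0$. The variables $(x_0,X)$ then have the Laughlin distribution. This gives

$$\langle F'_L\rangle=k^4\Big\langle\int\chi(\eta,x_0)\,g\,d\eta\Big\rangle\le Ck^4 .$$

With $U(y)=\sum_{j\ge1}V(r(y,x_j))$, it also gives

$$\langle F_L'(H-E_0)\rangle=k^4\Big\langle\int\chi(\eta,x_0)\,g\,[H-E_0+U(\eta)-U(x_0)]\,d\eta\Big\rangle .$$

The two $U$ terms are $O(k^4)$ by Eq. (10) and Lemma 1. By permutation symmetry, the remaining term equals $k^4\langle G(H-E_0)\rangle/N$, where

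$$G=\sum_i\int\chi(\eta,x_i)\,g(\eta;X_i)\,d\eta$$

and $X_i$ omits atom $i$. The function $G$ is smooth and symmetric. By Lemma 3, it suffices to prove

$$\sum_j\langle\lambda_j|\nabla_jG|^2\rangle\le CN .\tag{11}$$

The term $i=j$ of $\nabla_jG$ is bounded, and $\sum_j\langle\lambda_j\rangle\le CN$. We split the other terms according to whether $r(\eta,x_j)$ exceeds $2r_0$. Write $\mathcal N(\eta)=\sum_i\chi(\eta,x_i)$.

*Step 2: near terms.* Differentiating in $\zeta_j$ replaces $f$ by $-f/(\zeta-\zeta_j)$. On $|\zeta|\le4K$ this quotient is at most $CZ^{1/4}$, by the maximum principle. Hence

$$|\nabla_jg(\eta;X_i)|\le C(1+\xi_{ij}),\qquad \xi_{ij}=\frac1Z\int\frac{\chi(\eta,y)|f|(y)^4}{r(y,x_j)}\,dy .$$

The conditional density of $x_i$, given $X_i$, is proportional to $|f|^4$. Jensen's inequality therefore bounds the conditional mean of $\chi(\eta,x_i)\xi_{ij}^4$ by that of $\chi(\eta,x_i)r_{ij}^{-4}$. Hölder's inequality gives

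$$\lambda_j\Big(\sum_i\chi(\eta,x_i)\xi_{ij}\Big)^2\le\lambda_j^2\mathcal N^3+\sum_i\chi(\eta,x_i)\xi_{ij}^4 .$$

Sum over the atoms $j$ within $2r_0$ of $\eta$. By Lemma 1 the expectation is bounded, as is that of $\sum_j\lambda_j\mathcal N^2$. Integration over $\eta$ contributes the area, which is $O(N)$.

*Step 3: far terms.* Now $g$ depends on $x_j$ through the factor $1-b\zeta$ of $f$, where $b=1/\zeta_j$. We have $|b|\le1/r$ and $|\nabla_jb|\le C/r^2$, with $r=r(\eta,x_j)$.

Let $\Lambda[u]$ be the derivative $\partial_\epsilon$ of $g$ at $\epsilon=0$ under $f\to f(1-\epsilon u)$, for holomorphic $u$. The estimates of Step 1 give $|\Lambda[u]|\le C\sup|u|$, the supremum being over the support of $\chi$. Thus

$$\partial_bg=\Lambda[\zeta/(1-b\zeta)]=\Lambda[\zeta]+O(1/r).$$

The leading coefficient does not depend on $j$. Moreover, $2\,\mathrm{Re}(\Lambda[\zeta]b)$ is a directional derivative of $\ln r(\eta,x_j)$ with respect to $\eta$. After summing over $i$, the far part of $\nabla_jG$ is therefore $TY(x_j)+O(\mathcal N^*(x_j))$. Here $Y$ is a vector field with $|Y|\le C\mathcal N$, and

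$$TY(x)=\int_{r>2r_0}\nabla_x\big[Y(\eta)\cdot\nabla_\eta\ln r(\eta,x)\big]d\eta,\qquad \mathcal N^*(x)=\int\frac{\mathcal N(\eta)\,d\eta}{(1+r)^3}.$$

Up to a constant, $T$ is a truncation of the order-zero operator $\nabla(\nabla^2)^{-1}\mathrm{div}$. The Calderón–Zygmund theorem [12] gives $\|TY\|_4\le C\|Y\|_4$, uniformly in the truncation. By scaling, the bound is also uniform in $R$.

The kernel has derivative $O(r^{-3})$, so $|TY(x_j)|\le|TY(x)|+C\mathcal N^*(x)$ whenever $r(x,x_j)\le1$. Let $\lambda(x)=\sum_{j:\,r(x,x_j)\le1}\lambda_j$. The far contribution to Eq. (11) is at most

$$C\Big\langle\int\lambda\,(|TY|^2+\mathcal N^{*2})\Big\rangle\le C\int\langle\lambda^2+\mathcal N^4\rangle\le CN,$$

by Young's inequality and Lemma 1.

This proves Eq. (11). Equation (6) now follows from Eq. (8). ∎

## V. Spectral weight

A spin-independent density cannot connect $\Psi_0$ to a spin-reversed state, so we use the spin-lowering density. Let $|L\rangle$ be the normalized spin wave with $M=0$, and let $Y_{L0}$ have unit mean square. Define

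$$S_L=\frac1N\Big|\Big\langle L\Big|\sum_i\sigma_i^-Y_{L0}(x_i)\Big|\Psi_0\Big\rangle\Big|^2 .$$

**Theorem 2.** *At every $\nu=1/q$, $S_L=1/\langle F_L\rangle$. It decreases strictly with $L$, and*

$$\exp\Big[-\frac{k^2}{2\nu}\frac{n^2}{(n-L+1)^2}\Big]\le S_L\le\exp\Big[-\frac{Qk^2}{2Q+1}\Big].\tag{12}$$

*Proof.* Sum the overlaps $\langle\Psi_{LM}|Y_{LM}(x_0)\Psi_0\rangle$ over $M$ and rotate atom $0$ to the pole. Only $M=0$ survives, and the sum is $\sqrt{2L+1}$. The overlaps are equal, and each squared norm is $\langle F_L\rangle/(2L+1)$. Hence $S_L=1/\langle F_L\rangle$. Monotonicity follows because the $c_{Ls}$ increase with $L$.

Set $a^2=L(L+1)/(n-L+1)^2$. Then $c_{Ls}\le a^{2s}$, so $F_L$ is at most the angular mean of $|f(ae^{i\theta})/f(0)|^2$. Hölder's inequality and rotational invariance give $\langle F_L\rangle\le(1+a^2)^n$. This is the lower bound.

Finally, $S_L$ cannot exceed the total LLL weight, which is the squared form factor

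$$\prod_{t=1}^L\frac{2Q+1-t}{2Q+1+t}\le e^{-L(L+1)/(2Q+1)} .\qquad∎$$

For large $N$ the weight lies between $e^{-k^2/2\nu}$ and $e^{-k^2/2}$, and it has no peak at nonzero momentum. At $\nu=1/2$, Proposition 1 shows that this single line is the entire spin-flip response at finite frequency. At $\nu=1/4$ and $1/6$, Theorem 2 describes the CF trial state.

## VI. Conclusions

For the dipolar Hamiltonian of Ref. [1] at $\nu=1/2$, we have identified every finite-energy state with at most one reversed spin. The spin wave is exact. Its dispersion is quadratic with an error uniform in $N$, and its stiffness lies in the window $(0.18\pm0.04)\,C_d/l_B$ for large $N$. The spin-conserving modes at this filling depend on short-distance physics that Eq. (1) omits, such as the layer thickness.

Several questions remain open. We have not evaluated $C_K$, determined the sign of $\Delta_L$ beyond $k_0$, or treated sectors with many reversed spins. At $\nu=1/4$ and $1/6$, Eq. (8) holds for the trial states, but our bound on its remainder does not apply.

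## Appendix A: Proof of Lemma 2

We follow the spectator method of Ref. [11], including its two families of inequalities. We supply explicit weights and the passage from the sphere to the plane.

Write $H_0=\sum_{I=0}^{4Q}B_I^\dagger B_I$, where $B_I$ annihilates a pair in the spin-$2Q$ multiplet and $I$ is counted from the pole. Let $a_i$ annihilate the orbital $z^i$.

The zero mode is unique for each $N$. If the lemma fails, there are therefore positive eigenvalues $E\to0$ along a sequence $Q\to\infty$. In this appendix, averages are traces over the corresponding eigenspaces. We normalize them so that $h_2+h_4=1$, where

$$h_2=\langle H_0\rangle,\qquad h_4=\sum_I\langle B_I^\dagger H_0B_I\rangle .$$

A pair and a third atom couple to spin $3Q-\ell$, with projector $\mathcal P_\ell$ and $0\le\ell\le2Q$. By Schur's lemma,

$$\langle B_I^\dagger a_i^\dagger a_{i'}B_{I'}\rangle=\sum_\ell\frac{w_\ell}{6Q-2\ell+1}\langle i',I'|\mathcal P_\ell|i,I\rangle,\qquad w_\ell\ge0 .$$

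Here $w_1=0$, because three bosons have no state of spin $3Q-1$.

The extremal vector of channel $\ell$ is

$$\binom{4Q}\ell^{-1}\sum_t\binom{2Q}t\binom{2Q}{\ell-t}(z_1-z_3)^t(z_2-z_3)^{\ell-t}.$$

Exchanging $z_1\leftrightarrow z_3$ and then setting $z_1=z_2$ gives the exchange eigenvalue $\varepsilon_\ell=(-1)^\ell\binom{2Q}\ell/\binom{4Q}\ell$. It satisfies $|\varepsilon_\ell|\le2^{-\ell}$. Expanding $H_0^2$ into two-, three- and four-atom terms,

$$Eh_2=1+2\sum_\ell\varepsilon_\ell w_\ell .\tag{A1}$$

*First family.* Apply $a_0^\dagger a_0\le1+B_0^\dagger B_0\le1+H_0$ after $B_I$. This gives

$$\sum_\ell\frac{4Q+1}{6Q-2\ell+1}\langle0,I|\mathcal P_\ell|0,I\rangle\,w_\ell\le1 .\tag{A2}$$

At fixed $\ell$, the numbers $(2Q+1)\langle0,I|\mathcal P_\ell|0,I\rangle/(6Q-2\ell+1)$ form a probability distribution in $I$. The projection theorem for angular momenta gives its mean as

$$\frac{2Q+\ell(6Q+1-\ell)/2}{Q+1}\le2+3\ell .$$

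Summing (A2) over $I\le6\ell+4$ and using Markov's inequality gives $w_\ell\le12\ell+10$.

We may therefore pass to a subsequence on which every $w_\ell$ converges. In the limit, $\mathcal P_\ell$ projects onto $\ell$ oscillator quanta in the coordinate $y=(2z_3-z_1-z_2)/\sqrt6$. Equations (A1) and (A2) become

$$2\sum_\ell(-\tfrac12)^\ell w_\ell=-1,\qquad \sum_\ell b_{I\ell}w_\ell\le1,\qquad b_{I\ell}=\frac23\binom I\ell\frac{2^{I-\ell}}{3^I}.\tag{A3}$$

*Second family.* Let $X=\sum_Ix_Ia_{I+j}^\dagger B_I$, with $x_I^2=\binom{I+j}j2^{-I-j}$ and $x_I>0$. Note that $\sum_Ix_I^2=2$. Normal ordering $\langle X^\dagger X\rangle\ge0$ and taking the limit by dominated convergence gives

$$2+\frac23\sum_\ell w_\ell\sum_{I,I'}x_Ix_{I'}\langle I+j,I'|\mathcal P_\ell|I'+j,I\rangle\ge0 .$$

Consider a pair with $I$ center-of-mass quanta and $j$ quanta in $u=(z_1-z_2)/\sqrt2$. Its amplitude to have atom 2 in orbital $0$ is $x_I$. The inner sum is therefore the trace of the product of $|0\rangle\langle0|_2$, the exchange $1\leftrightarrow3$, and the projector onto $u^jy^\ell$.

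Tracing $|0\rangle\langle0|_2$ over the three-atom center of mass gives a factor $3$. The exchange sends $(u,y)$ to $\frac12(u+\sqrt3y,\sqrt3u-y)$. Its diagonal elements are

$$\sigma_{j\ell}=2^{-j}(-2)^{-\ell}\sum_i\binom ji\binom\ell i(-3)^i,\qquad \sum_j\sigma_{j\ell}t^j=\frac{2(2t-1)^\ell}{(2-t)^{\ell+1}} .$$

Thus $\sum_\ell\sigma_{j\ell}w_\ell\ge-1$ for every $j$.

*Combination.* Average the last inequality with the weights $\binom j2t^{j-2}(1-t)^3$ at $t=2/9$. The double sum converges absolutely, and we get $\sum_\ell\theta_\ell w_\ell\ge-1$, with

$$\theta_\ell=\Big(\frac7{16}\Big)^3\Big(-\frac5{16}\Big)^\ell\,\frac{729\ell^2-1269\ell+50}{25}.$$

Averaging the inequalities in (A3) with the weights $\frac1{28}(\frac{27}{28})^I$ gives $\sum_\ell\frac1{15}(\frac9{10})^\ell w_\ell\le1$. Define

$$\delta_\ell=\tfrac34\theta_\ell-2(-\tfrac12)^\ell,\qquad \beta_\ell=\tfrac{11}{50}\,b_{11,\ell}+\tfrac1{600}(\tfrac9{10})^\ell .$$

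Then $\delta_\ell\le\beta_\ell$ for every $\ell\ne1$:

- For $\ell=0,2,5,7,10$, $\delta_\ell$ is negative.
- It stays negative for larger even $\ell$, because $2^\ell|\theta_\ell|$ decreases from $\ell=10$ on.
- For odd $\ell\ge13$, $\delta_\ell\le2^{1-\ell}\le\frac1{600}(\frac9{10})^\ell$.
- The remaining cases are tabulated below.

| $\ell$ | 3 | 4 | 6 | 8 | 9 | 11 |
|---|---|---|---|---|---|---|
| $10^4\delta_\ell<$ | 351 | 341 | 125 | 5.5 | 5.1 | 4.6 |
| $10^4\beta_\ell>$ | 361 | 360 | 131 | 18 | 8.2 | 5.2 |

Since $w_1=0$,

$$2\sum_\ell(-\tfrac12)^\ell w_\ell\ge-\tfrac34-\tfrac{11}{50}-\tfrac1{40}=-0.995,$$

which contradicts (A3). ∎

## Appendix B: Proof of Lemma 3

Let $\Theta=G\Psi_0$, and let $\mathcal D=\sum_j\langle\lambda_j|\nabla_jG|^2\rangle$. The LLL projector $P_i$ of atom $i$ has a kernel bounded by $Ce^{-r^2/4}$. Define

$$\Xi=\sum_{i<j}P_iP_jV_{ij}\Psi_0-E_0\Psi_0,\qquad \Theta_i=\tfrac12\sum_{j\ne i}(1+P_j)V_{ij}\Psi_0 .$$

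These are well defined because $V_{ij}\Psi_0$ is integrable. Decomposing the identity for each pair gives

$$\langle G(H-E_0)\rangle=\langle\Theta|\Xi\rangle+\sum_i\langle(1-P_i)\Theta|\Theta_i\rangle .\tag{B1}$$

*Bounds on $\Theta$.* Put $x_i$ at $z=0$ and apply the Cauchy–Pompeiu formula to $\Theta(1+|z|^2)^{-2Q-1}$. The derivative of the weight produces $P_i\Theta$. The other term gives

$$|(1-P_i)\Theta|\le\mathcal G_i\big(|\nabla_iG|\,|\Psi_0|\big),\tag{B2}$$

where $\mathcal G_i$ acts on atom $i$ with the kernel $e^{-r^2/4}/2\pi r$.

Next, $\Pi^{ij}=\frac{4Q+1}{4\pi R^2}\int|\eta\eta\rangle\langle\eta\eta|\,d\eta$ in terms of coherent states. Put $\eta$ at $z=0$ and extract one factor $z_i-z_j$ from $\Psi_0$. Integrate by parts using

$$z(1+|z|^2)^{-2Q-2}=-\frac{\partial_{\bar z}(1+|z|^2)^{-2Q-1}}{2Q+1}.$$

The derivatives fall only on $G$. Since $|z_i-z_j|\ge r_{ij}/2R$,

$$|\langle\eta\eta|\Theta\rangle|\le C\int e^{-(r_{i\eta}^2+r_{j\eta}^2)/4}\,\frac{|\nabla_iG|+|\nabla_jG|}{r_{ij}}\,|\Psi_0|\,dx_i\,dx_j .$$

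The Schwarz inequality and integration over $\eta$ give

$$\sum_{i<j}\|\Pi^{ij}\Theta\|^2\le C\mathcal D.\tag{B3}$$

*Bounds on the interaction terms.* We claim that

$$\sum_i\big\|\mathcal G_i|\Theta_i|\big\|^2\le CN,\qquad \sum_{i<j}\|\Pi^{ij}\Xi\|^2\le CN .\tag{B4}$$

For the first bound, expand the square into terms involving the atoms $(i,j)$ and $(i,j')$. Fix the positions of these atoms and take $L^2$ norms over the others. By Minkowski's inequality and Lemma 1, each $\Psi_0$ can be replaced by the square root of a bounded density. The density's normalization cancels the number of index choices.

Lemma 1 also replaces $V$ by $V\min(r,1)^2\le Cr^{-1}(1+r)^{-2}$. Convolving this with the kernels of $\mathcal G$ and $P$ gives a function $\kappa(r)$ that has at most a logarithmic singularity and decays as $r^{-3}$. The terms with $j=j'$ and $j\ne j'$ sum to at most

$$C\cdot4\pi R^2\big(\|\kappa\|_2^2+\|\kappa\|_1^2\big)\le CN .$$

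For the second bound, $\Pi^{ij}$ annihilates $\Psi_0$. It annihilates the term of $\Xi$ belonging to the pair $(i,j)$, by rotational invariance. It also annihilates the terms belonging to disjoint pairs, since it commutes with them.

Only the pairs $(i,l)$ and $(j,l)$ remain. The preceding argument applies to them with $\kappa=Ce^{-cr_{ij}^2}(1+r_{il})^{-3}$ for some $c>0$, and again gives $CN$.

*Conclusion.* The vector $\Xi$ is a symmetric LLL state orthogonal to $\Psi_0$. By Lemma 2,

$$|\langle\Theta|\Xi\rangle|\le\gamma^{-1}\Big(\sum_{i<j}\|\Pi^{ij}\Theta\|^2\Big)^{1/2}\Big(\sum_{i<j}\|\Pi^{ij}\Xi\|^2\Big)^{1/2}\le C\sqrt{N\mathcal D}.$$

By (B2), the last sum in (B1) is at most

$$\sum_i\big\||\nabla_iG|\Psi_0\big\|\,\big\|\mathcal G_i|\Theta_i|\big\|\le C\sqrt{N\mathcal D}.$$

Together these give Eq. (4). ∎
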